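\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\vspace{3em} {\LARGE\bf The subset sum problem for arbitrary finite groups \par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}

For a finite group $G$ of order $n$, let $k!\,N(k,g)$ count the sequences of $k$ distinct elements with product $g$. If $G$ is abelian, $N(k,g)$ is given by a formula of Li, Wan and Kosters. We extend this formula to all finite groups and all $k$, with an error term $O\big(k^{1/4}2^{-k/2}\binom nk^{1/2}\big)$ which vanishes for abelian groups and is attained by dihedral groups. We also find the exact exponential rate of the largest possible error for every value of $k/n$. In particular, the product of all elements of $G$ in random order is uniform on a coset of the commutator subgroup up to $O(n^3 3^{-3n/8})$, and the base $3^{-3/8}$ is optimal. \\

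Keywords: subset sum, finite group, irreducible character.

Classification MSC2020: 11B75, 20D60, 05A16.

\section{Main theorem}

Throughout, $G$ is a group of finite order $n$ and $1\le k\le n$. We write $G'$ for the commutator subgroup and $A=G/G'$, the latter in additive notation. Constants implied by $\ll$ and $O$ are absolute.

\begin{definition}
For $g\in G$ put
\[N(k,g)=\frac1{k!}\#\{(x_1,\dots,x_k)\in G^k:\ x_1,\dots,x_k\text{ distinct},\ x_1\cdots x_k=g\}.\]
\end{definition}

For abelian $G$ this counts the $k$-subsets with sum $g$.

\begin{definition}
Let $e(g)$ be the largest divisor $l$ of $\exp(A)$ such that the image of $g$ lies in $lA$. With $\mu$ the M\"obius function and $A[l]$ the $l$-torsion, put
\[M(k,g)=\frac1n\sum_{s\mid\gcd(\exp(A),k)}(-1)^{k+k/s}\binom{n/s}{k/s}\sum_{l\mid\gcd(e(g),s)}\mu(s/l)\,\#A[l].\]
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $G$, $k$ and $g$
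\[|N(k,g)-M(k,g)|\le C\Big(1-\frac1{\#G'}\Big)k^{1/4}\,2^{-k/2}\binom nk^{1/2}.\]
For each even $k$, every sufficiently large dihedral group satisfies
\[|N(k,1)-M(k,1)|\ge\tfrac12k^{1/4}\,2^{-k/2}\binom nk^{1/2}.\]
\end{theorem}

The size of the error for $k$ proportional to $n$ is determined in Theorem \ref{rate}.

\begin{remark}
The case $G'=1$ is the main theorem of Kosters \cite{K}, which refines a formula of Li and Wan \cite{LW}. The later work known to us stays with abelian groups. It treats large subsets of $G$ \cite{LWp}, and shows that $N(k,g)\sim\frac1n\binom nk$ for $4\le k\le n-4$ (see \cite{W,H}). Theorem \ref{main} and \eqref{lin} below give $N(k,g)=\frac1n\binom nk+O\big(\binom nk^{1/2}\big)$, so this equidistribution holds in all finite groups for $3\le k\le n-3$.

For nonabelian groups, D\'enes and Hermann \cite{DH} determined when $N(n,g)>0$. The closest estimate we know is due to Eberhard, Manners and Mrazovi\'c \cite{EMM}. For $k\le n/2$ and nontrivial irreducible $\rho_i$, they bound the operator norm of the mean of $\rho_1(x_1)\otimes\dots\otimes\rho_k(x_k)$ over distinct $x_i$ by $\binom nk^{-1/2}$, with a further exponential saving in most cases. Passing directly from this to a product of $d\times d$ matrices costs a factor $d^k$, so we argue differently.
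\end{remark}

Let $\rho$ be an irreducible unitary representation of $G$, with character $\chi$ and degree $d$. For $\Omega\subseteq G$ put
\[S_\chi^\Omega(k)=\frac1{k!}\sum_{x_1,\dots,x_k\in\Omega\text{ distinct}}\chi(x_1\cdots x_k),\qquad S_\chi=S_\chi^G,\qquad S_\chi(0)=d.\]
As $N(k,\cdot)$ is a class function, $N(k,g)=\frac1n\sum_\chi\overline\chi(g)S_\chi(k)$. The terms with $d=1$ add up to the mean of $N(k,\cdot)$ on $gG'$, and they are evaluated as in \cite{K}. A linear character of order $s$ satisfies
\begin{equation}\label{lin}
\sum_kS_\chi(k)X^k=\prod_{x\in G}(1+\chi(x)X)=(1-(-X)^s)^{n/s},
\end{equation}
and for $s\mid\exp(A)$ the sum of $\overline\chi(g)$ over these characters is $\sum_{l\mid\gcd(e(g),s)}\mu(s/l)\#A[l]$. So this mean equals $M(k,g)$. Since $\sum_{d\ge2}d^2=n-\#A$ and $\sum_g|\chi(g)|\le n$, we get, for nonabelian $G$,
\begin{equation}\label{red}
\frac1n\max_{d\ge2}|S_\chi(k)|\le\max_g|N(k,g)-M(k,g)|\le\Big(1-\frac1{\#G'}\Big)\max_{d\ge2}\frac{|S_\chi(k)|}d .
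\end{equation}

From now on $d\ge2$. If the matrix $T$ has Hilbert--Schmidt norm $1$, then by Schur orthogonality the numbers $a_x=\tr(\rho(x)T^*)$ satisfy
\begin{equation}\label{schur}
\sum_{x\in G}a_x=0,\qquad\sum_{x\in G}|a_x|^2=n/d .
\end{equation}
The AM--GM inequality gives $\prod_x|w-a_x|\le(|w|^2+1/d)^{n/2}$. By Cauchy's estimate, the elementary symmetric function $e_k$ of the $a_x$ therefore satisfies
\begin{equation}\label{ek}
|e_k(a)|\le\inf_{t>0}t^{k-n}(t^2+1/d)^{n/2}=d^{-k/2}B,\qquad B^2=\frac{n^n}{k^k(n-k)^{n-k}}.
\end{equation}
Stirling's formula gives $B\ll k^{1/4}\binom nk^{1/2}$.

\begin{lemma}\label{small}
Put $W^2=\binom{d^2+k-1}k\binom{d+k}{k+1}$. Then $|S^\Omega_\chi(k)|\le W\max_T|e_k((a_x)_{x\in\Omega})|$. If $d=2$ then $W\ll k^2$. If $3\le d\le k/100$ then $Wd^{-k/2}\ll2.9^{-k/2}$.
\end{lemma}
\begin{proof}
Let $T$ be uniform on the unit sphere of $\C^{d\times d}$ and put $b=\binom{d^2+k-1}k$. By orthogonality of monomials, every form $Q$ of degree $k$ satisfies $Q(X)=b\,\E[Q(T)\tr(XT^*)^k]$. Take $Q(X)=\tr(X^k)$ and $X=\sum_{x\in\Omega}y_x\rho(x)$, and add the coefficients of the squarefree monomials in the $y_x$. This gives
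\[S_\chi^\Omega(k)=b\,\E\big[\tr(T^k)\,e_k((a_x)_{x\in\Omega})\big].\]
Let $Z$ be a $d\times d$ matrix of independent standard complex Gaussians. By \cite{G}, its eigenvalues form a determinantal process whose kernel is the projection $K$ of $L^2(\C,\pi^{-1}e^{-|z|^2})$ onto the polynomials of degree less than $d$. As $\tr(Kz^kK)=0$,
\[\E|\tr Z^k|^2=\tr(K|z|^{2k}K)-\|Kz^kK\|_{\rm HS}^2\le\sum_{j<d}\frac{(j+k)!}{j!}=k!\binom{d+k}{k+1}.\]
Dividing by $\E\|Z\|_{\rm HS}^{2k}=k!\,b$ gives $\E|\tr T^k|^2\le W^2/b^2$, and the first claim follows by Cauchy--Schwarz.

For fixed $d$, $W^2$ is a polynomial in $k$, of degree $4$ if $d=2$. For $100\le d\le k/100$ we have $W^2d^{-k}\le(4e(1/d+d/k))^k\le3^{-k}$.
\end{proof}

\begin{lemma}\label{large}
Let $U=\sum_{x\in\Omega}\rho(x)$ and $0<t\le1/2$. With $\|\cdot\|$ the operator norm,
\[|S_\chi^\Omega(k)|\le d\,t^{-k}\exp\big(t\|U\|+9t\sqrt n+2t^2n/d+nt^3\big).\]
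\end{lemma}
\begin{proof}
The signs of the permutations fixing a tuple add up to $0$ unless its entries are distinct. This is the sieve of Li and Wan \cite{LWs}:
\[k!\,S_\chi^\Omega(k)=\sum_{\sigma\in \mathrm{Sym}(k)}\mathrm{sgn}(\sigma)\sum_{x\in\Omega^k,\ x\circ\sigma=x}\chi(x_1\cdots x_k).\]
Let $Y=\sum_{x\in\Omega}\xi_x\rho(x)$, with independent standard real Gaussians $\xi_x$. Fix the set $I$ of fixed points of $\sigma$, the union $J$ of its $2$-cycles, its longer cycles, and the values of $x$ on those. By Wick's formula the sum over the remaining choices is $\pm\E\tr(Z_1\cdots Z_k)$, where $Z_p=U$ for $p\in I$, $Z_p=Y$ for $p\in J$, and $Z_p=\rho(x_p)$ otherwise. Its modulus is at most $d\|U\|^{\#I}\E\|Y\|^{\#J}$. By the exponential formula, $|S_\chi^\Omega(k)|/d$ is thus at most the coefficient of $t^k$ in
\[e^{t\|U\|}\cdot\E e^{t\|Y\|}\cdot\exp\Big(n\sum_{l\ge3}t^l/l\Big).\]
This series has nonnegative coefficients, so it remains to bound the middle factor.

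The unit sphere of $\C^d$ has a $\frac14$-net of at most $9^{2d}$ points, and $\|Y\|\le2\max\re\langle Yu,v\rangle$ over $u,v$ in the net. Each $\re\langle Yu,v\rangle$ is a centred Gaussian of variance at most $n/d$, by \eqref{schur}. Hence $\E e^{s\|Y\|}\le9^{4d}e^{2s^2n/d}$. With $s=t+2d/\sqrt n$, Jensen's inequality gives
\[\E e^{t\|Y\|}\le(\E e^{s\|Y\|})^{t/s}\le\exp(9t\sqrt n+2t^2n/d).\qedhere\]
\end{proof}

The largest contribution comes from $d=2$, which we now study. Put $H=\rho(G)$. For a unit vector $v\in\C^2$ let $a_x=\langle\rho(x)v,v\rangle$, and let $\E_H$ denote the mean of a function of $a=a_x$ over the group. By \eqref{schur}, $\E_Ha=0$ and $\E_H|a|^2=\frac12$. Moreover
\begin{equation}\label{four}
\E_H|a|^4\ge1/3 .
\end{equation}
Indeed, the left side equals $\tr(P^2)$, where $P$ is the mean of the $H$-conjugates of the projection onto $v\otimes v$. This $P$ is Hermitian of trace $1$ on the three-dimensional space $\mathrm{Sym}^2\C^2$.

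Write $z=|v_1|^2-|v_2|^2$ and $2v_1\overline{v_2}=ce^{i\psi}$, where $c=\sqrt{1-z^2}$. For uniformly random $v$, the coordinates $z\in[-1,1]$ and $\psi$ are uniform and independent. For $m\ge3$ let $D_m$ be the dihedral group of the matrices $\left(\begin{smallmatrix}\zeta&0\\0&\overline\zeta\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&\overline\zeta\\\zeta&0\end{smallmatrix}\right)$ with $\zeta^m=1$. On its rotations and reflections $a$ takes the values
\begin{equation}\label{val}
\cos\phi+iz\sin\phi\quad\text{and}\quad c\cos(\psi+\phi),\qquad\phi\in\tfrac{2\pi}m\Z .
\end{equation}
In particular $\E_Ha^2=c^2/2$ for $H=D_m$.

\begin{lemma}\label{class}
Up to unitary conjugation, one of the following holds:
\begin{enumerate}
\item[(a)] $H=D_m$;
\item[(b)] $\E_Ha^2=0$ for all $v$, and $-1\in H$;
\item[(c)] $\E_Ha^2=0$ for all $v$, and $H=ZD_m$ with a group of scalars $Z\ne1$.
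\end{enumerate}
\end{lemma}
\begin{proof}
If $\E_Ha^2\neq0$ for some $v$, then $\mathrm{Sym}^2\rho$ has an invariant vector. So $\rho$ is real and (a) holds. Otherwise we may assume $-1\notin H$. Then $K=H\cap\mathrm{SU}(2)$ has odd order $m$, and $m\ge3$ because $K\supseteq H'$. Having odd order, $K$ is reducible, so we may take it to be the rotation group of $D_m$.

Since $H$ normalizes $K$ and is irreducible, it is monomial and contains an antidiagonal matrix $\tau$. The group $Z$ of scalars in $H$ has odd order, so each of its elements is a square in $Z$. For diagonal $h\in H$ we have $\det h=h\tau h\tau^{-1}\in Z$, whence $h\in ZK$. As $\tau^2\in Z$, we may rescale $\tau$ within $H$ to an involution. A diagonal conjugation now gives $H=ZD_m$, and $Z\neq1$ because $\E_Ha^2$ vanishes identically.
\end{proof}

Put $b_x=a_x-\chi(x)/2$, so that $\sum_x b_x=0$ and $|b_x|\le2$. Define
\[F_r(w)=\prod_{x\in G}\big(w-\chi(x)/2-rb_x\big),\qquad F=F_1,\qquad\dot F=\partial_rF_r|_{r=1}=-\sum_x\frac{b_xF}{w-a_x}.\]

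\begin{lemma}\label{two}
The polynomial $\Phi_\chi(w)=\sum_{k=0}^n(-1)^kS_\chi(k)w^{n-k}$ equals $2\,\E_v[F+\dot F]$.
\end{lemma}
\begin{proof}
If $X$ is Hermitian with eigenvalues $p\pm q$, then $\langle Xv,v\rangle$ is uniform on $[p-q,p+q]$. Hence
\[2r\,\E_v\big(\tfrac{1-r}2\tr X+r\langle Xv,v\rangle\big)^k=\int_{-r}^r(p+qu)^k\,du .\]
So the derivative of the left side at $r=1$ is $\tr(X^k)$. This is a polynomial identity in $X$ and thus holds for all $X$. Now add the squarefree coefficients as in Lemma \ref{small}.
\end{proof}

For $w=te^{i\theta}$ put $\delta=|w-a|^2-t^2-\frac12=|a|^2-\frac12-2\re(\overline wa)$ and $\Delta^2=\E_H\delta^2$. The number $\Delta$ measures how far AM--GM is from equality.

\begin{lemma}\label{sub}
If $t^2\le1/18$, then $\Delta\gg1$. If $t^2\ge1/18$ and $\theta,v$ are independent and uniform, then $\Delta\le\varepsilon t$ has probability $O(\varepsilon^2)$.
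\end{lemma}
\begin{proof}
We may assume that $\varepsilon$ is small. If $H\ne D_3$, then $\E_H[a|a|^2]=0$, either by \eqref{val} or because $H$ contains a scalar other than $1$. By \eqref{four} we get
\[\Delta^2\ge\tfrac1{12}+t^2+2\re(\overline w^2\E_Ha^2).\]
The last two terms add up to $t^2$ in cases (b) and (c), and to $t^2(z^2+2c^2\cos^2\theta)$ in case (a). Both claims follow.

Let $H=D_3$ and $w=X+iY$. At the identity, the two other rotations and the reflections, $\delta$ equals respectively
\begin{equation}\label{delta}
\tfrac12-2X,\qquad X-\tfrac14+\tfrac34z^2\mp\sqrt3\,Yz,\qquad(a-1)(a+\tfrac12)-2(X-\tfrac14)a .
\end{equation}
The first value gives the first claim. If $\Delta\le\varepsilon t$, then $X-\frac14$, $z^2$, $Yz$ and the three numbers $(a-1)(a+\frac12)$ are $O(\varepsilon t)$.

For $t\ge1$ this confines $\theta$ to a set of measure $O(\varepsilon)$ on which $|Y|\ge t/2$, and so $z=O(\varepsilon)$. For $1/\sqrt{18}\le t\le1$ it confines each of $\theta$ and $z$ to a set of measure $O(\sqrt\varepsilon)$, and gives $c=1+O(\varepsilon)$. The three values of $a$ at the reflections have sum $0$, so one of them is $-\frac12+O(\varepsilon)$. This confines $\psi$ to a set of measure $O(\varepsilon)$.
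\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{red} we need $|S_\chi(k)|\ll d\,k^{1/4}2^{-k/2}\binom nk^{1/2}$, and we may assume that $n$ is large. For $3\le d\le k/100$ this follows from Lemma \ref{small} and \eqref{ek}. If $d>k/100$, then $k\le100\sqrt n$, and Lemma \ref{large} with $U=0$ and $t=2\sqrt{k/n}$ gives
\[|S_\chi(k)|\le d\,2^{-k}(n/k)^{k/2}e^{O(\sqrt k)}\ll d\,2^{-k/2}\binom nk^{1/2}.\]

Let $d=2$. Take $|w|=t$ with $t^2=(n-k)/(2k)$, and put $V=t^2+\frac12$. We have $\E_H\delta=0$ and $-1\le\delta/V\le2$, and on this interval $1+u\le e^{u-u^2/6}$. Hence
\begin{equation}\label{stab}
|F|\le\Lambda,\qquad\Big|\frac F{w-a_x}\Big|\ll\frac\Lambda{\sqrt V},\qquad\text{where }\Lambda=V^{n/2}\exp\Big(-\frac{n\Delta^2}{12V^2}\Big).
\end{equation}
If $k\ge9n/10$, then $\Delta\gg1$ by Lemma \ref{sub}, so $|F|+|\dot F|\ll n\Lambda\ll V^{n/2}$. If $k\le9n/10$, we use $\sum_x b_x=0$ to write $\dot F=-w^{-1}\sum_xa_xb_xF/(w-a_x)$. As $n/t^2\le20k$ and $nt^2/V^2\ge k/5$, we get
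\[|F|+|\dot F|\ll kV^{n/2}\exp\big(-k(\Delta/t)^2/60\big).\]
By Lemma \ref{sub} the mean of this over $\theta$ and $v$ is $O(V^{n/2})$. In both cases Lemma \ref{two} and Cauchy's formula (evaluation at $w=0$ if $k=n$) give $|S_\chi(k)|\ll t^{k-n}V^{n/2}=2^{-k/2}B$. This proves the upper bound.

Now fix $k=2j$ and let $G$ be dihedral. It has $n/4+O(1)$ irreducible characters of degree $2$. For each of them, \eqref{val} shows that the numbers $\chi(x)/2+rb_x$ have sum $0$ and sum of squares $\frac n4(1+r^2-2r^2z^2)$. By Newton's identities and Lemma \ref{two}, uniformly in $\chi$ as $n\to\infty$,
\[S_\chi(k)\sim\frac{2(-n/8)^j}{j!}\,\partial_r\Big|_{r=1}\int_0^r(1+r^2-2u^2)^jdu=\frac{(-n)^jj!}{k!}.\]
So $|N(k,1)-M(k,1)|$ divided by $2^{-k/2}\binom nk^{1/2}$ tends to $2^{j-1}\binom{2j}j^{-1/2}\ge\frac12(\pi j)^{1/4}>\frac12k^{1/4}$.
\end{proof}

\section{Exponential rate of the error}

\begin{definition}
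For $0\le\alpha\le1$, let $R(\alpha)$ be the supremum of $\limsup\frac1n\log|N(k,g)-M(k,g)|$ over all sequences of triples $(G,k,g)$ with $n\to\infty$ and $k/n\to\alpha$.
\end{definition}

Put $\gamma=\gamma(t)=(\sqrt{41t^2+20t+20}-t)/5$ and
\begin{align*}
\varphi_1(t)&=\tfrac16\log\big((1-t)(\gamma-t)^2(t+\gamma/2)^3\big),&t_1&=1/4,\\
\varphi_2(t)&=\tfrac18\log\big((1-t^2)(t^2+1/3)^3\big),&t_2&=1/10 .
\end{align*}
For $j=1,2$ let $R_j(\alpha)=\inf_{0<t<t_j}\big(\varphi_j(t)-(1-\alpha)\log t\big)$.

\begin{theorem}\label{rate}
The rate is
\[R(\alpha)=\begin{cases}-\frac\alpha2\log(2\alpha)-\frac{1-\alpha}2\log(1-\alpha)&\text{if }0\le\alpha\le8/9,\\[2pt]
\max(R_1(\alpha),R_2(\alpha))&\text{if }8/9<\alpha\le1.\end{cases}\]
In particular $R(1)=-\frac38\log3$. The rate is attained by direct products of a cyclic group with $D_3$ or with the quaternion group $Q_8$.
\end{theorem}

The first line is the rate of the bound in Theorem \ref{main}. Numerically, $Q_8$ takes over from $D_3$ at $\alpha\approx0.987$. The proof rests on the following extremal result.

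\begin{lemma}\label{ext}
For each finite irreducible $H\subset\mathrm U(2)$ there is $j\in\{1,2\}$ such that $\E_H\log|w-a|\le\varphi_j(t)$ for all $v$ and all $w$ with $0<|w|=t<t_j$. One can take $j=1$ for $D_3$ and $j=2$ for $Q_8$. For $D_3$, equality holds exactly when $w=t$, $c=\gamma$ and $\cos3\psi=1$.
\end{lemma}
\begin{proof}
We go through Lemma \ref{class}. Case (c) follows from case (a) by averaging over $Z$.

\emph{Case (b), which includes $Q_8$.} Put $y=t^2\le0.01$, $x=|a|^2$ and $u=|w^2-a^2|$. Then $\E_H\log|w-a|=\frac12\E_H\log u$, $|u-x|\le y$ and $\E_Hu^2=\E_Hx^2+y^2$. The concave function $\log u-u^2$ is largest at $L=1/\sqrt2$. So it is at most $\Psi(x)=\log u_x-u_x^2$, where $u_x$ is the point of $[x-y,x+y]$ nearest to $L$.

The function $\Psi$ is $C^1$ on $[0,1]$, with $\Psi''=-u_x^{-2}-2+4\cdot1_{|x-L|<y}$ almost everywhere. Taylor's formula gives $\Psi(x)=\Psi(\frac13)+\Psi'(\frac13)(x-\frac13)+J(x)(x-\frac13)^2$, where
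\[J(x)=-\int_0^1(1-s)\big(u_{1/3+s(x-1/3)}^{-2}+2\big)\,ds+4\int_{L-y}^{L+y}\frac{\max(x-s,0)}{(x-1/3)^2}\,ds .\]
Both terms are nondecreasing on $[0,1]$, the second because $L-y\ge\frac23$. Also $J(1)\le-\frac32+18y<-1$. Replacing $J(x)$ by $J(1)$ and adding $x^2$, we obtain a concave quadratic $q(x)\ge\Psi(x)+x^2$, with equality at $\frac13$ and $1$. As $\E_Hx=\frac12$ and $\E_Hx^2\ge\frac13$,
\[\E_H\log u\le y^2+\E_Hq(x)\le y^2+\tfrac34q(\tfrac13)+\tfrac14q(1)=2\varphi_2(t).\]

\emph{Case (a).} Let $\Pi$ be the product of $w-a$ over $D_m$. Put $p,q=(1\pm z)/2$ and $s=pq=c^2/4$, and choose $\xi,\eta$ with $\xi+\eta=w$ and $\xi\eta=s$. Then $\xi^m+\eta^m$ is monic of degree $m$ in $w$, and comparing roots with \eqref{val} gives
\begin{equation}\label{pi}
\Pi=(\xi^m+\eta^m-p^m-q^m)(\xi^m+\eta^m-2s^{m/2}\cos m\psi).
\end{equation}
Note that $\varphi_2(t)\ge\varphi_2(0)=-\frac38\log3$ for $t\le t_2$.

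Let $m=3$. Then $\Pi=\frac{1+\cos3\psi}2f(w,c)+\frac{1-\cos3\psi}2f(w,-c)$, where
\[f(w,c)=(1-w)(1+w+w^2-\tfrac34c^2)(c-w)(w+\tfrac c2)^2 .\]
We maximize $|f|$ over $|w|=t$ and $-1\le c\le1$. Put $\kappa=\gamma-t$ and $\lambda=t+\gamma/2$. The equation $5\gamma^2+2t\gamma=8t^2+4t+4$ gives $4t<\gamma<1$ and $\kappa\lambda=1+t+t^2-\frac34\gamma^2$. Hence $f(t,\gamma)=e^{6\varphi_1(t)}$ and $\lambda<\kappa<\min(1-t,2\lambda)$. Let $w_\pm$ be the roots of the second factor of $f$. By AM--GM, $|f(w,c)|\le f(t,\gamma)(\Theta/6)^3$ with
\[\Theta=\frac{|w-1|^2}{(1-t)^2}+\frac{|w-w_+|^2+|w-w_-|^2}{\kappa\lambda}+\frac{|w-c|^2}{\kappa^2}+\frac{2|w+c/2|^2}{\lambda^2}.\]
With $X=\re w$, this equals a function of $t$ plus
\[2X\Big(\frac1{\kappa\lambda}-\frac1{(1-t)^2}\Big)+2cX\Big(\frac1{\lambda^2}-\frac1{\kappa^2}\Big)-c^2\Big(\frac1\lambda-\frac1\kappa\Big)\Big(\frac1\kappa-\frac1{2\lambda}\Big).\]
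All four brackets are positive. So $\Theta$ has its unique maximum at $X=t$ and $c=2t(\kappa+\lambda)/(2\lambda-\kappa)=\gamma$, where it equals $6$.

Let $m=4$, and put $\omega=w^2$ and $y=t^2\le0.01$. By \eqref{val}, $\Pi=(\omega-1)(\omega+p_0)(\omega-p_1)(\omega-p_2)$ with $p_i\ge0$ of sum $1$. If $0.01\le p_0\le0.9$, then $p_0(1-y)^2\ge(p_0+y)^2$, which means that $|(\omega-1)(\omega+p_0)|^2$ is increasing in $\re\omega\in[-y,y]$. Thus $|\Pi|\le(1-y)\prod_i(y+p_i)\le e^{8\varphi_2(t)}$. For the other $p_0$ we have $|\Pi|\le(1+y)(y+p_0)(y+\frac{1-p_0}2)^2<0.006<3^{-3}$.

Let $m=5$. We have $|\xi^5+\eta^5|=|w^5-5sw^3+5s^2w|\le\frac12s^2+\varepsilon$ with $\varepsilon=0.00126$. Also $p^5+q^5=1-5s+5s^2$ and $2s^{5/2}\le s^2$. On $[0,\frac14]$ the function $s^2(1-5s+\frac{11}2s^2)$ is largest at $s=\frac2{11}$, so
\[|\Pi|\le(1-5s+\tfrac{11}2s^2+\varepsilon)(\tfrac32s^2+\varepsilon)\le\tfrac{18}{1331}+\varepsilon+\varepsilon^2<0.015<3^{-15/4}.\]

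Let $m\ge6$. We have $p^6+q^6=(1-3s)^2-2s^3$. Since $|\xi|$ and $|\eta|$ differ by at most $0.1$, we have $|\xi|^6+|\eta|^6\le2s^3+\varepsilon$ with $\varepsilon=0.01(0.01+3s)^2$. Bounding $\ell^m$-norms by $\ell^6$-norms in \eqref{pi} gives
\begin{align*}
|\Pi|^{6/m}&\le4s^3(1-3s)^2+\varepsilon(1-3s)^2+\varepsilon(4s^3+\varepsilon)\\
&\le0.00512+0.00066+0.0004<3^{-9/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
\emph{Upper bound.} For $\alpha\le8/9$ use Theorem \ref{main}.

Let $d=2$, and suppose that $|F|\le K$ on $|w|=t$ for all $v$. The coefficients of $F$ then satisfy $|f_l|\le Kt^{-l}$. The coefficient of $w^i$ in $F/(w-a_x)$ equals $\sum_{l>i}f_la_x^{l-i-1}$, and for $a_x\ne0$ also $-\sum_{l\le i}f_la_x^{l-i-1}$. Using the first sum if $|a_x|\le t$ and the second otherwise, we bound it by $nKt^{-i-1}$. By Lemma \ref{two},
\begin{equation}\label{coef}
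|S_\chi(k)|\ll(1+n^2/t)\,K\,t^{k-n}.
\end{equation}
By Lemma \ref{ext} we may take $K=e^{n\varphi_j(t)}$ for all $t<t_j$, with $j$ depending only on $\chi$.

Lemma \ref{ext} also shows that $6\varphi_1(t)$ is the maximum of $\log|\Pi|$ over $|w|=t$ and $v$, for $H=D_3$. So $\varphi_1$ is nondecreasing, and convex in $\log t$ by the three circles theorem. If $d\ge3$, $k\ge n/2$ and $n$ is large, then $k\ge100d$. Lemma \ref{small} and \eqref{ek} give, for $t<t_1$,
\begin{equation}\label{three}
|S_\chi(k)|\ll2.9^{-k/2}B\le t^{k-n}(t^2+1/2.9)^{n/2}\le t^{k-n}e^{n\varphi_1(t)},
\end{equation}
because $\frac1{16}+\frac1{2.9}<0.41<(4\cdot5^{-5/2})^{1/3}=e^{2\varphi_1(0)}$. With \eqref{red} we obtain $R\le\max(R_1,R_2)$ for $\alpha>8/9$.

\emph{Lower bound.} Let $G=H\times\Z/\nu\Z$ with $\nu\to\infty$ even, and let $\rho$ be the projection to $H$. Then $F_r=\Pi_r^\nu$, where $\Pi_r$ is the corresponding product over $H$, and
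\[\Phi_\chi(w)=2\,\E_v[\Pi^\nu+\nu\Pi^{\nu-1}\dot\Pi].\]
We claim that $\frac1n\log|\Phi_\chi(w)|\to\varphi(t)$, where $t=|w|$, in each of three cases:
\begin{enumerate}
\item[(i)] $H=D_3$, $w=\frac14+iY$ with $Y>0$, and $\varphi(t)=\frac12\log(t^2+\frac12)$;
\item[(ii)] $H=D_3$, $w=t\in(0,t_1)$, and $\varphi=\varphi_1$;
\item[(iii)] $H=Q_8$, $w=t\in(0,t_2)$, and $\varphi=\varphi_2$.
\end{enumerate}

In case (i), \eqref{delta} shows that $\Delta=0$ exactly at the three points with $z=0$ and $\cos3\psi=1$. So $|\Pi|$ attains its maximum $e^{6\varphi(t)}$ exactly there. By \eqref{val}, $\Pi_r$ is invariant under $\psi\mapsto\psi+2\pi/3$ and under $(z,\psi)\mapsto(-z,-\psi)$. Hence the three points are critical for $\Pi$ and contribute equally. Near $(0,0)$ we have $\Delta^2\ge c_w(z^2+\psi^2)$ with $c_w>0$, again by \eqref{delta}. By the first bound in \eqref{stab}, which holds for every $t$, the Hessian of $\log\Pi$ there has negative definite real part. At $(0,0)$,
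\[\Pi_r=(w-1)(w+\tfrac12)^2(w-r)(w+\tfrac r2)^2,\]
so $\dot\Pi\ne0$. Laplace's method gives $\Phi_\chi(w)\sim C_w\Pi(0,0)^\nu$ with $C_w\ne0$.

In cases (ii) and (iii), $\Pi_r$ is real and $\max_v|\Pi|=e^{\#H\varphi(t)}$. In (ii), at every maximizer
\[\Pi_r=(t-1)\big((t+\tfrac12)^2+\tfrac34r^2(1-\gamma^2)\big)(t-r\gamma)(t+r\gamma/2)^2 .\]
In (iii), $\Pi_r=(t^2-1)\prod_{i=1}^3(t^2+r^2u_i^2)$ with $u=(z,c\cos\psi,c\sin\psi)$, and $u_i^2=\frac13$ at every maximizer. In both cases $\Pi\dot\Pi$ takes one positive value $C_w$ on the maximizers. The probability measures proportional to $\Pi^{\nu-2}$ concentrate on the maximizers, so $\Phi_\chi(w)\sim2\nu C_w\E_v\Pi^{\nu-2}$. The claim follows.

In each case choose $k$ to maximize $|S_\chi(k)|t^{n-k}$. Then $\frac1n\log(|S_\chi(k)|t^{n-k})\to\varphi(t)$. Let $\beta$ be a limit point of $1-k/n$. Applying \eqref{coef} at radii $t'$ on both sides of $t$ gives $\beta\log(t'/t)\le\varphi(t')-\varphi(t)$, so $\beta=t\varphi'(t)$. By \eqref{red},
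\[R(1-\beta)\ge\varphi(t)-\beta\log t\qquad\text{for }\beta=t\varphi'(t).\]
In (i), $\beta$ runs through $(\frac19,1)$ and we get the stated formula. In (ii), since $\gamma$ is a critical point of $f(t,\cdot)$,
\[\beta=\frac t6\Big(-\frac1{1-t}+\frac{1+2t}{\kappa\lambda}-\frac1\kappa+\frac2\lambda\Big).\]
This takes all values in $(0,\frac19)$, so $R\ge R_1$ on $(\frac89,1)$. In (iii), $\beta$ takes all values in $(0,0.019)$, so $R\ge R_2$ on $(0.981,1)$.

For $0.019\le\beta\le\frac19$ we show that $R_1(1-\beta)$ exceeds $\ell(\beta)=\varphi_2(0.1)+\beta\log10$, which is at least $R_2(1-\beta)$. By convexity, $R_1(1-\beta)=\varphi_1(t)-\beta\log t$ when $\beta=t\varphi_1'(t)$. As $R_1$ is concave, the following two values suffice:
\[\begin{array}{c|ccc}t&\beta&R_1(1-\beta)&\ell(\beta)\\\hline
0.02&0.0153\ldots&-0.3635\ldots&-0.3667\ldots\\
0.25&1/9&-0.1336\ldots&-0.1463\ldots\end{array}\]

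Finally, $R$ is upper semicontinuous by a diagonal argument. This gives the lower bound at $\alpha=0$ and $\alpha=\frac89$. It also gives it at $\alpha=1$, because $R_2\ge R_2(1)=\varphi_2(0)>\varphi_1(0)=R_1(1)$.
\end{proof}

\begin{corollary}
Let $g$ lie in the coset of $G'$ that contains the product of all elements of $G$. The proportion of the $n!$ orderings of $G$ with product $g$ is
\[N(n,g)=\frac1{\#G'}+O\big(n^3\,3^{-3n/8}\big),\]
and $3^{-3/8}$ cannot be replaced by a smaller number. If $n\ge60$, then $N(n,g)>0$.
\end{corollary}
\begin{proof}
The mean of $N(n,\cdot)$ on the coset is $M(n,g)=1/\#G'$. For the estimate take $t=1/n$ in \eqref{coef} and \eqref{three}. Optimality is the value of $R(1)$.

By \eqref{red}, \eqref{ek} and Lemma \ref{small}, positivity follows if $n^2W^2<d^{n+2}$ for $k=n$ and $2\le d\le\sqrt n$. For $d=2$ this reads $n^2(n+2)\binom{n+3}3<2^{n+2}$, which holds for $n\ge60$. In general $n^2W^2\le2^{d^2+n-1}(n+2)^{d+1}$. The function
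\[(n+2)\log_2d-d^2-n+1-(d+1)\log_2(n+2)\]
is concave in $d$. Its values at $d=3$ and $d=\sqrt n$ exceed $6$ for $n=60$, and they increase with $n$.
\end{proof}

Positivity is the theorem of \cite{DH}, obtained here without the odd order theorem. Groups of order less than $60$ are solvable, a case due to Rhemtulla \cite{R}.

\section{Related problem}

The factors can also be restricted to a subset $\Omega\subseteq G$. Define $N_\Omega(k,g)$ like $N(k,g)$, but with all $x_i\in\Omega$, and let $M_\Omega(k,g)$ be its mean on $gG'$. Thus $\#G'\cdot M_\Omega(k,g)$ counts the $k$-subsets of $\Omega$ whose sum in $A$ is the image of $g$. For $\Omega=G\setminus\{1\}$, dividing \eqref{lin} by $1+X$ gives
\[M_\Omega(k,g)=\frac1n\sum_{s\mid\exp(A)}(-1)^{k+\lfloor k/s\rfloor}\binom{n/s-1}{\lfloor k/s\rfloor}\sum_{l\mid\gcd(e(g),s)}\mu(s/l)\,\#A[l].\]
So part (a) below contains the second theorem of \cite{K}. We do not claim that these two error terms are optimal.

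\begin{theorem}
Let $m=\#\Omega$ and $1\le k\le m$. Then $|N_\Omega(k,g)-M_\Omega(k,g)|$ is
\begin{enumerate}
\item[(a)] $\ll(1-1/\#G')\,k^{5/4}2^{-k/2}\binom nk^{1/2}$ if $\Omega=G\setminus\{1\}$;
\item[(b)] $\ll(1-1/\#G')\,k^2\big(\frac n{2m}\big)^{k/2}\binom mk$ for every $\Omega$ with $m\ge n/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix $g$ and let $E(k)$ and $E_\Omega(k)$ be the errors for $G$ and $\Omega$, allowing the empty product. Deleting the identity from a sequence shows that $E(k)=E_\Omega(k)+E_\Omega(k-1)$. Also $E_\Omega(n)=0$, and $E_\Omega(0)=E(0)$ has modulus at most $1-1/\#G'$. So $|E_\Omega(k)|$ is at most both $\sum_{j\le k}|E(j)|$ and $\sum_{j>k}|E(j)|$. The sequence $2^{-j}\binom nj$ increases for $j\le n/3$ and decreases for $j>n/3$. Apply Theorem \ref{main} to the first sum if $k\le n/3$, and to the second otherwise.

(b) The function $N_\Omega(k,\cdot)$ need not be a class function, so we use matrices. Put $\Gamma_\rho=\sum_hN_\Omega(k,h)\rho(h)$. By Fourier inversion the error equals $\frac1n\sum_{d\ge2}d\tr(\rho(g)^{-1}\Gamma_\rho)$. It suffices to show, for large $n$ and every unitary $L$, that
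\[|\tr(L\Gamma_\rho)|\ll d\,k^2\Big(\frac n{2m}\Big)^{k/2}\binom mk .\]

The proof of Lemma \ref{large} applies unchanged to $\tr(L\Gamma_\rho)$. If $k<100d$, take $t=2k/m\le400/\sqrt n$. By \eqref{schur} we have $\|U\|\le\sqrt{mn/d}$, so $t\|U\|\ll\sqrt k$. We obtain the bound $d\,2^{-k}e^{O(\sqrt k)}\binom mk$, which suffices.

If $k\ge100d$, we repeat the proof of Lemma \ref{small} with $Q(X)=\tr(LX^k)$. By Cauchy--Schwarz, $|\tr(LZ^k)|^2\le d\|Z^k\|_{\rm HS}^2$. Gaussian integration gives $\E\|\nabla P(Z)\|^2=(k+1)\E|P(Z)|^2$ for every form $P$ of degree $k+1$. For $P=\tr(Z^{k+1})$ this says
\[\E\|Z^k\|_{\rm HS}^2=\frac{\E|\tr Z^{k+1}|^2}{k+1}\le k!\binom{d+k+1}{k+2}\le2\,k!\binom{d+k}{k+1}.\]
Hence $|\tr(L\Gamma_\rho)|\le\sqrt{2d}\,W\max_T|e_k((a_x)_{x\in\Omega})|$. Maclaurin's inequality, Cauchy--Schwarz and \eqref{schur} bound the maximum by $\binom mk(n/(dm))^{k/2}$. Finally, $Wd^{-k/2}\ll k^22^{-k/2}$ by Lemma \ref{small}.
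\end{proof}

Take $k=m\ge n/2+7\log n$ in (b). Then the product of all elements of $\Omega$ in random order is uniform on a coset of $G'$, with relative error $O(n^{-1/2})$. This fails for $m=n/2$, as the rotations in a dihedral group show.

\section{Acknowledgements}

The treatment of the linear characters is taken from \cite{K}. The use of AM--GM with Cauchy's estimate in \eqref{ek} is a known device. Han and Niles-Weed \cite{HN} use sublevel estimates to remove a polynomial loss from that scalar bound, and Lemma \ref{sub} plays a similar role here.

\end{document}
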